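\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Open Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}
\title[Critical points of semi-stable solutions]{On the critical points of semi-stable solutions on convex domains of model spaces: the role of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions in which a positive, semi-stable solution of $-\Delta u=f(u)$ with Dirichlet conditions on a convex domain of $\Sp^n$ or $\R^n$, or on a horoconvex domain of $\Hy^n$, must have a single critical point. For $n=2$ we prove uniqueness and non-degeneracy with no regularity of the boundary, no strict convexity and no sign condition on $f$. For every $n\ge3$ we construct, in all three geometries, strictly stable energy minimizers with arbitrarily many local maxima. The domains are smooth and uniformly convex, and $f$ is positive, increasing and almost linear. Counterexamples were previously known in $\R^n$ for $n\ge8$.
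\end{abstract}

\keywords{Semilinear elliptic equations, critical points, stable solutions, convex domain, model spaces}
\maketitle

\section{Introduction and statement of the main results}

Let $M$ be one of the model spaces $\Sp^n,\R^n,\Hy^n$, $n\ge2$, of curvature $k=1,0,-1$. Given a bounded domain $\Om\subset M$ and $f\in C^1([0,\infty))$, we study solutions $u\in C^2(\Om)\cap C(\overline\Om)$ of
\begin{equation}\label{DL}
\begin{cases}
-\Delta u=f(u),\quad u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
A solution is \emph{semi-stable} if
\begin{equation}\label{ss}
Q(\varphi):=\int_\Om|\nabla\varphi|^2-f'(u)\varphi^2\ge0\qquad\text{for all }\varphi\in H^1_0(\Om).
\end{equation}
It is \emph{strictly stable} if the first Dirichlet eigenvalue of $-\Delta-f'(u)$ is positive. The torsion function, the first eigenfunction and positive minimizers of the energy are all semi-stable. The question is whether convexity of $\Om$ forces such a solution to have only one critical point.

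\subsection{The flat case}
Classical results of Makar-Limanov \cite{ml} for the planar torsion function, and of Brascamp and Lieb \cite{bl} for the first eigenfunction in any dimension, show that the superlevel sets are convex. For general $f$ this fails already in the plane (Hamel, Nadirashvili and Sire \cite{hns}), even for strictly stable solutions (Zhang \cite{zh}).

Nevertheless, Cabr\'e and Chanillo \cite{cc} proved that a semi-stable solution on a smooth planar domain with positive boundary curvature has a unique critical point, which is non-degenerate. De Regibus, Grossi and Mukherjee \cite{dgm} allowed the curvature to vanish. In higher dimensions uniqueness is known under symmetry assumptions: for convex domains with $n$ orthogonal hyperplanes of symmetry \cite{gnn}, and for strictly convex domains of revolution \cite{cc}.

Recently Wang, Wei, Wu and Yang \cite[Theorem 1.2]{wwwy} found, for $n\ge8$, smooth uniformly convex domains of $\R^n$ carrying a strictly stable solution with any prescribed number of maxima. To our knowledge the dimensions $3\le n\le7$ have remained open.

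\subsection{The curved case}
Grossi and Provenzano \cite{gp} extended the theorem of \cite{cc} to smooth domains of $\Sp^2$ with positive boundary curvature and diameter less than $\pi/2$, and to smooth horoconvex domains of $\Hy^2$, assuming $f(0)\ge0$. In $\Hy^2$ convexity alone is not enough \cite{bcnsww}.

Gladiali, Grossi and Provenzano \cite{ggp} then removed the bound on the diameter. They assume that $f(0)\ge0$, that $\Om$ is smooth and uniformly star-shaped about a point $c$, and that
\begin{equation}\label{static}
V\kappa-\partial_\nu V>0\qquad\text{on }\partial\Om .
\end{equation}
Here $\kappa$ is the geodesic curvature, $\nu$ is the outer normal, $r$ is the distance from $c$, and $V=\cos r$ or $V=\cosh r$.

For the first eigenfunction, log-concavity is known on convex domains of $\Sp^n$ \cite{lw} and on horoconvex domains of $\Hy^2$ \cite{denw} and $\Hy^n$ \cite{zz}.

\subsection{Statement of the main results}
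We begin with $n=2$. A \emph{convex domain} of $\Sp^2$ is the intersection of $\Sp^2$ with a non-empty open convex cone other than $\R^3$, so lunes and hemispheres are included. A domain of $\Hy^2$ is \emph{horoconvex} if every boundary point lies on the boundary of a horodisk containing the domain.

\begin{defn}
Let $n=2$ and $c\in M$. Let $U_c$ be the open hemisphere centered at $c$ if $M=\Sp^2$, and $U_c=M$ otherwise. In polar coordinates $(r,\omega)$ at $c$, define the chart $y:U_c\to\R^2$ by $y=\omega\sin r$, $\omega r$, $\omega\sinh r$ for $k=1,0,-1$ respectively. A bounded domain $\Om$ is \emph{$c$-convex} if $\overline\Om\subset U_c$ and $y(\Om)$ is convex.
\end{defn}

Straight lines in the chart $y$ are the geodesics of $V^{-2}g$, where $g$ is the metric of $M$. So for smooth domains inside $U_c$, this is condition \eqref{static} with equality allowed.

\begin{thm}\label{main2}
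Let $f\in C^1([0,\infty))$ and let $\Om\subset M$ be a bounded domain such that
\begin{enumerate}[i)]
\item $\Om$ is convex, if $M=\R^2$;
\item $\Om$ is convex, or $c$-convex for some $c$, if $M=\Sp^2$;
\item $\Om$ is horoconvex, or $c$-convex for some $c$, if $M=\Hy^2$.
\end{enumerate}
Then every semi-stable solution of \eqref{DL} has exactly one critical point in $\Om$, and this point is a non-degenerate maximum.
\end{thm}

Our second and principal result is that the statement fails in every higher dimension, even under much stronger hypotheses.

\begin{thm}\label{main3}
Let $n\ge3$ and let $M$ be $\Sp^n$, $\R^n$ or $\Hy^n$. For every $N\in\mathbb N$ and $\eta\in(0,1)$ there exist
\begin{enumerate}[i)]
\item a smooth convex domain $\Om\subset M$ with diameter less than $\eta$ and all principal curvatures greater than $1/\eta$,
\item a function $f\in C^\infty([0,\infty))$ with $f(0)>0$ and $0<\sup f'\le(1+\eta)\inf f'$,
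\end{enumerate}
with the following properties. The energy $\int_\Om\big(\frac12|\nabla u|^2-\int_0^uf\big)$ has a unique minimizer $u$ among the non-negative functions of $H^1_0(\Om)$. This minimizer is a strictly stable solution of \eqref{DL}, and one of its superlevel sets has at least $N$ connected components. In particular $u$ has at least $N$ local maxima.
\end{thm}

\begin{rem}
We compare the two theorems with earlier work.
\begin{itemize}
\item The domains in Theorem \ref{main3} are small and, in $\Hy^n$, horoconvex. Hence in each of the three geometries the theorem of \cite{cc,gp} holds for $n=2$ and for no larger $n$.
\item Theorem \ref{main3} lowers the dimension in \cite{wwwy} from $8$ to the optimal value $3$, and it applies to global minimizers. It does not contain \cite[Theorem 1.2]{wwwy}, where $f$ is convex and the maxima have equal height. Our $f$ is not convex; see Open Question \ref{open}.
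\item Our domains have $n-1$ orthogonal hyperplanes of symmetry, one fewer than in \cite{gnn}. In $\R^3$ they are long tetrahedra with rounded edges.
\item Theorem \ref{main2} removes from \cite{gp} the smoothness of $\partial\Om$, the positivity of $\kappa$, the bound on the diameter and the condition $f(0)\ge0$. For instance, it covers all convex polygons of $\R^2$ and $\Sp^2$. For smooth, uniformly convex domains and $f(0)\geq 0$ the diameter bound was already removed in \cite{ggp}. That paper also treats some domains crossing the equator of $c$, which we do not consider.
\end{itemize}
\end{rem}

\subsection{Strategy of the proofs}
For Theorem \ref{main2} we differentiate $u$ along Killing fields and use semi-stability to make every nodal domain reach the boundary. This idea comes from \cite{cc,gp}, and the pair of fields is the one used in \cite{ggp}. The papers \cite{gp,ggp} conclude with the Poincar\'e--Hopf Theorem, which needs a smooth boundary on which $\nabla u\ne0$. We exclude saddle points directly instead, by following how the nodal domains turn when the Killing field is rotated. The argument is in the spirit of the Rad\'o--Kneser--Choquet theorem and its extension in \cite{an}.

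For Theorem \ref{main3} we use a long domain with slowly varying cross-section $D_t$. Long domains are also the setting of \cite{hns,zh,wwwy}, but our mechanism is different. A minimizer is large where the cross-section carries a function of negative energy, and small where the energy of the cross-section is coercive. We proceed in three steps.
\begin{enumerate}[1)]
\item A small perturbation of a linear $f$ \emph{moves} the most favorable cross-section. This requires $\dim D_t\ge2$, since among intervals the longest is always the best.
\item We choose $N$ perturbations that favor $N$ different cross-sections, and let them act on widely separated ranges of values of $u$, so that they do not interact.
\item The minimizer then has a bump near each of these cross-sections and is small in between.
\end{enumerate}

Section \ref{pre} recalls the tools. Theorem \ref{main2} is proved in Section \ref{dim2} and Theorem \ref{main3} in Section \ref{dim3}. These two sections are independent.

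\section{Preliminaries and well known facts}\label{pre}

\subsection{Killing vector fields}\label{killing}
Let $n=2$. We realize $M$ as $\{x_0^2+k(x_1^2+x_2^2)=1\}\subset\R^3$, with $x_0>0$ if $k\le0$, in such a way that $c=(1,0,0)$. Then $U_c=\{x_0>0\}$ and $y=(x_1,x_2)$. The fields
\[
K_i=x_0\partial_{x_i}-kx_i\partial_{x_0},\qquad i=1,2,
\]
are Killing fields of $M$, so they commute with $\Delta$. In the chart $y$ they read
\begin{equation}\label{Ky}
K_i=\sqrt{1-k|y|^2}\;\partial_{y_i}.
\end{equation}

\subsection{Nodal lines}
We use the theorem of Hartman and Wintner \cite{hw} in the following form.

\begin{thm}\label{HW}
Let $w\not\equiv0$ be a $C^1$ weak solution of $-\Delta w=aw$ on a connected surface, with $a$ continuous, and let $w(p)=0$. In isothermal coordinates $\zeta$ centered at $p$ we have $w=H(\zeta)+o(|\zeta|^m)$, where $H\neq0$ is a homogeneous harmonic polynomial of some degree $m\ge1$.
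\end{thm}

\subsection{Elliptic estimates}
The next result is \cite[Theorem 3.2.1.2]{gr}.

\begin{thm}\label{H2}
Let $\Om\subset\R^n$ be bounded, open and convex, and let $(a^{ij})$ be symmetric, uniformly elliptic and Lipschitz on $\overline\Om$. If $u\in H^1_0(\Om)$ and $\partial_i(a^{ij}\partial_ju)\in L^2(\Om)$, then $u\in H^2(\Om)$.
\end{thm}

We also need a case of \cite[Theorem 8.17]{gt}. If $u\ge0$ belongs to $H^1$ and satisfies $-\Delta u\le C_0u$ weakly in a unit ball $B_1\subset\R^n$, then
\begin{equation}\label{moser}
\sup_{B_{1/2}}u\le C(n,C_0)\|u\|_{L^2(B_1)}.
\end{equation}

\section{Proof of Theorem \ref{main2}}\label{dim2}

We identify $\R^2$ with $\mathbb C$ and denote by $\mathbf n$ the inner unit normal of $\partial\Om$ in $M$. The hypotheses on $\Om$ enter only through the following statement, proved in Subsection \ref{gcon}.

\begin{prop}\label{geom}
There are a point $c$ with $\Om\subset U_c$, and a chart $z$ of a neighborhood of $\overline\Om$, oriented like $y$, with the following properties.
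\begin{enumerate}[i)]
\item $z(\Om)$ is bounded and convex.
\item Let $b(s)$ be a $2\pi$-periodic, locally bi-Lipschitz parametrization running once counterclockwise around $\partial\Om$. There is a non-decreasing $\theta:\R\to\R$, with $\theta(s+2\pi)=\theta(s)+2\pi$, such that at $b(s)$ the vector $(\langle K_1,\mathbf n\rangle,\langle K_2,\mathbf n\rangle)$ is a positive multiple of $e^{i\theta(s)}$ for a.e.\ $s$.
\end{enumerate}
\end{prop}

\subsection{The auxiliary map $\Phi$}
Let $u$ be a semi-stable solution. We work in the chart $z$. Testing the equation with $(u-\eps)_+$ and letting $\eps\to0$ gives $u\in H^1_0(\Om)$. Hence $u\in H^2(\Om)$ by Theorem \ref{H2}. Set
\[
\Phi=(K_1u,K_2u),\qquad w_\alpha=\cos\alpha\,K_1u+\sin\alpha\,K_2u\quad(\alpha\in\R).
\]
Then $w_\alpha\in H^1(\Om)\cap C^1(\Om)$, $w_{\alpha+\pi}=-w_\alpha$, and $-\Delta w_\alpha=f'(u)w_\alpha$ weakly. Moreover $w_\alpha\not\equiv0$. Otherwise, by \eqref{Ky}, $u$ would be constant along segments of the chart $y$ that end on $\partial\Om$.

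By \eqref{Ky} the zeros of $\Phi$ are the critical points of $u$. At such a point $p$,
\begin{equation}\label{det}
\det D\Phi(p)\ \text{ is a positive multiple of }\ \det D^2u(p).
\end{equation}

Fix a critical point $p$ and assume $z(p)=0$. Let $b(s)$ be the point of $\partial\Om$ with polar angle $s$. By Fubini's theorem, the trace of a function $v\in H^1(\Om)\cap C(\Om)$ equals $\lim_{r\to1}v(rb(s))$ for a.e.\ $s$.

Since $u\in H^1_0(\Om)$, we have $\int_\Om du\wedge d\varphi=0$ for all $\varphi\in C^\infty(\R^2)$. By Stokes' formula the trace of $du$ has no tangential component. So the trace of $\nabla u$ is a multiple of $\mathbf n$. The multiple is non-negative, because $u(rb(s))$ is positive and tends to $0$ as $r\to1$. Proposition \ref{geom} now yields a $2\pi$-periodic set $S\subset\R$ of full measure such that
\begin{equation}\label{trace}
\lim_{r\to1}\Phi(rb(s))=\rho(s)e^{i\theta(s)},\qquad\rho(s)\ge0,\qquad\text{for all }s\in S.
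\end{equation}

\subsection{Nodal domains reach the boundary}

\begin{lem}\label{reach}
Let $A$ be a component of $\{w_\alpha>0\}$. There is $s\in S$ such that $\rho(s)\cos(\theta(s)-\alpha)>0$ and $rb(s)\in A$ for all $r<1$ close to $1$.
\end{lem}

\begin{proof}
The function $v=w_\alpha\mathbf 1_A$ is locally Lipschitz, and $\nabla v=\mathbf 1_A\nabla w_\alpha$ a.e. So $v\in H^1(\Om)$. Suppose that the conclusion fails, and let $s\in S$. If the limit of $w_\alpha$ along the ray $rb(s)$ is non-positive, then $v$ tends to $0$ along it. If the limit is positive, the ray eventually stays in one component of $\{w_\alpha>0\}$, which is not $A$. Again $v$ tends to $0$. Hence $v\in H^1_0(\Om)$.

Testing the equation of $w_\alpha$ with $v$ gives $Q(v)=0$. By \eqref{ss}, $v$ minimizes $Q$, so $-\Delta v=f'(u)v$ in $\Om$. The strong maximum principle gives $v>0$ in $\Om$, which contradicts $v(p)=0$.
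\end{proof}

The map $(r,s)\mapsto rb(s)$ is a covering of $\Om\setminus\{p\}$ by $(0,1)\times\R$. We use it to regard $\Phi$ and $w_\alpha$ as functions on this strip.

An \emph{$\alpha$-path from $\sigma$ to $s$} is a continuous curve from $(0,\sigma)$ to $(1,s)$ with the following properties:
\begin{itemize}
\item apart from its endpoints, it lies in the part of $(0,1)\times\R$ where $w_\alpha>0$;
\item near its endpoints it runs along the segments $[0,1]\times\{\sigma\}$ and $[0,1]\times\{s\}$;
\item $s\in S$ and $\rho(s)\cos(\theta(s)-\alpha)>0$.
\end{itemize}
The translate of an $\alpha$-path by $(0,2\pi)$ is again an $\alpha$-path.

\begin{lem}\label{paths}
\begin{enumerate}[i)]
\item If $w_\alpha(rb(\sigma))>0$ for all small $r>0$, there is an $\alpha$-path starting from $\sigma$.
\item Given an $\alpha$-path from $\sigma$ to $s$ and an $(\alpha+\pi)$-path from $\sigma'$ to $s'$, we have $\sigma<\sigma'$ if and only if $s<s'$.
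\end{enumerate}
\end{lem}

\begin{proof}
For i), let $A$ be the component of $\{w_\alpha>0\}$ containing the initial part of the ray. Join this part, inside $A$, to the ray given by Lemma \ref{reach}, and lift the resulting curve. This is possible because $p\notin A$.

For ii), the two paths are disjoint, endpoints included, since $w_\alpha$ has opposite signs on them. Disjoint curves that cross a strip meet its two sides in the same order.
\end{proof}

\subsection{The critical points are non-degenerate extrema}

\begin{prop}\label{nodeg}
We have $\det D^2u(p)>0$.
\end{prop}

\begin{proof}
By \eqref{det} we must show that $\det D\Phi(p)>0$.

Suppose first that $\det D\Phi(p)=0$. Then $\nabla w_\alpha(p)=0$ for some $\alpha$, and Theorem \ref{HW} applies with $m\ge2$. So there are $\sigma_0<\sigma_1<\dots<\sigma_{2m}=\sigma_0+2\pi$ such that $(-1)^lw_\alpha(rb(\sigma_l))>0$ for small $r$. Take an $(\alpha+l\pi)$-path from each $\sigma_l$, the last one being the translate of the first. By Lemma \ref{paths} their ends satisfy $s_0<s_1<\dots<s_{2m}=s_0+2\pi$.

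The numbers $\theta(s_l)$ are non-decreasing, and $\cos(\theta(s_l)-\alpha)$ has sign $(-1)^l$. Thus $\cos(\cdot-\alpha)$ has at least four zeros in the interval $(\theta(s_0),\theta(s_0)+2\pi)$, which is impossible.

Suppose now that $\det D\Phi(p)<0$. Then $D\Phi(p)b(\sigma)$ is a positive multiple of $e^{i\psi(\sigma)}$, where $\psi$ is continuous and decreasing, and $\psi(\sigma+2\pi)=\psi(\sigma)-2\pi$. Call $j\in\mathbb Z$ \emph{admissible for $\alpha$} if there is an $\alpha$-path from some $\sigma$ to some $s$ with
\[
|\psi(\sigma)-\alpha|<\frac\pi2,\qquad|\theta(s)-\alpha-2\pi j|<\frac\pi2 .
\]
By Lemma \ref{paths} i), every $\alpha$ has an admissible integer.

Let $j$ be admissible for $\alpha$ and $j'$ for $\alpha+\pi$, with paths from $\sigma$ to $s$ and from $\sigma'$ to $s'$. We have $\psi(\sigma')>\psi(\sigma)>\psi(\sigma'+2\pi)$, so $\sigma'<\sigma<\sigma'+2\pi$. Lemma \ref{paths} ii) gives $s'<s<s'+2\pi$. Hence
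\[
\theta(s')\le\theta(s)\le\theta(s')+2\pi .
\]
The first inequality implies $j'<j$ and the second implies $j<j'+2$. So $j=j'+1$. Since $j$ and $j'$ were arbitrary, each $\alpha$ has exactly one admissible integer $j(\alpha)$, and
\begin{equation}\label{jump}
j(\alpha)=j(\alpha+\pi)+1 .
\end{equation}

On the other hand, consider a path realizing $j(\alpha)$. Along it $\Phi/|\Phi|$ extends continuously to the endpoints, with values $e^{i\psi(\sigma)}$ and $e^{i\theta(s)}$. Its scalar product with $e^{i\alpha}$ is positive on the whole compact path. The same path therefore shows that $j(\alpha)$ is admissible for all $\alpha'$ near $\alpha$. So the function $j(\cdot)$ is locally constant, hence constant, and this contradicts \eqref{jump}.
\end{proof}

\subsection{Conclusion of the proof}
By Proposition \ref{nodeg}, every critical point is a non-degenerate local maximum or minimum. The set $Z$ of local minima is closed and discrete in $\Om$, so $\Om\setminus Z$ is connected.

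The sets $\{u\ge\eps\}$, $\eps>0$, are compact in $\Om$. Hence the flow of $\nabla u$ exists for all positive times, and every trajectory converges to a critical point. If the trajectory starts in $\Om\setminus Z$, its limit is a local maximum. So $\Om\setminus Z$ is the disjoint union of the basins of attraction of the local maxima. These basins are open, so there is exactly one local maximum.

The flow carries any loop in $\Om\setminus Z$ into a small disk around this maximum. Therefore $\Om\setminus Z$ is simply connected, and $Z=\emptyset$. This proves Theorem \ref{main2}.

\subsection{Geometric conditions on the domain}\label{gcon}

\begin{proof}[Proof of Proposition \ref{geom}]
Suppose that $\Om$ is $c$-convex, and take $z=y$. The covector $\langle\cdot,\mathbf n\rangle$ vanishes on the tangent line to $\partial\Om$ and is positive on inward vectors. By \eqref{Ky}, $(\langle K_1,\mathbf n\rangle,\langle K_2,\mathbf n\rangle)$ is then a positive multiple of the Euclidean inner normal of $y(\Om)$. The argument of this normal is non-decreasing, by convexity. This covers $\R^2$ as well.

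Let $\Om\subset\Hy^2$ be horoconvex, and let $c$ be any point. In the chart $y$ a horodisk has the form $\{|a|\sqrt{1+|y|^2}-a\cdot y<1\}$ with $a\in\R^2\setminus\{0\}$, so it is convex. Thus the domain $y(\Om)$ has a supporting line at every boundary point, and $\Om$ is $c$-convex.

Let $\Om=\Sp^2\cap\mathcal C$ be convex, and suppose that $\overline{\mathcal C}$ contains no line. Then the dual cone $\mathcal C^*=\{a:a\cdot x\ge0\text{ for all }x\in\mathcal C\}$ has non-empty interior. This interior meets $\mathcal C$. Otherwise some $a\ne0$ would satisfy $a\cdot x\ge0$ on $\mathcal C$ and $a\cdot x\le0$ on $\mathcal C^*$, giving $a\in\mathcal C^*$ and $|a|^2\le0$.

Take a unit vector $c\in\mathcal C\cap\operatorname{int}\mathcal C^*$, and coordinates as in Subsection \ref{killing}. Then $\overline\Om\subset U_c$, and every $a=(a_0,a')\in\mathcal C^*\setminus\{0\}$ has $a_0>0$. Therefore
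\[
y(\Om)=\big\{|y|<1:\ a_0\sqrt{1-|y|^2}+a'\cdot y>0\ \text{ for all }a\in\mathcal C^*\setminus\{0\}\big\}
\]
is convex, and $\Om$ is $c$-convex.

Finally, suppose that $\overline{\mathcal C}$ contains a line. In suitable coordinates $\Om=\{x_0>m|x_1|\}$ with $m\ge0$. Let $c=(1,0,0)$ and let $z=(x_1,x_2)/(1+x_0)$ be the stereographic projection. Then $z(\Om)$ is an intersection of two disks, so it is convex. On the side $x_0=\pm mx_1$ the normal $\mathbf n$ is a positive multiple of $(1,\mp m,0)$. Hence $(\langle K_1,\mathbf n\rangle,\langle K_2,\mathbf n\rangle)$ is a positive multiple of $-((1+m^2)x_1,x_2)$. This is the inner normal of the ellipse $(1+m^2)x_1^2+x_2^2=1$, which $(x_1,x_2)$ describes counterclockwise. So ii) holds in this case too.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{dim3}

We may assume $N\geq2$. Put $d=n-1\ge2$ and write points of $\R^n$ as $(x,t)\in\R^d\times\R$. Functions in $H^1_0$ are extended by zero. We work in Euclidean space until Subsection \ref{final}.

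\subsection{A perturbation moves the best cross-section}
For $t\in I=(-1,\frac14)$ let
\[
a_1(t)=1+t,\qquad a_2(t)=2-8t,\qquad a_i(t)=1\quad(3\le i\le d),
\]
and define
\[
D_t=\{x\in\R^d:|x_i|<\tfrac\pi2a_i(t)\text{ for all }i\},\qquad T=\{(x,t):t\in I,\ x\in D_t\}.
\]
The set $T$ is a bounded convex polytope, and a tetrahedron if $n=3$. The first Dirichlet eigenvalue of $D_t$ is $\lambda(t)=\sum_ia_i(t)^{-2}$. This function is strictly convex and blows up at the ends of $I$. Since
\begin{equation}\label{deriv}
(a_1^{-2})'(0)=-2,\qquad(a_2^{-2})'(0)=2,
\end{equation}
its only minimum point is $t=0$. Put $\lambda_0=\lambda(0)=d-\frac34$.

Fix an even function $\gamma\in C_c^\infty(\R\setminus\{0\})$ with $0\le\gamma\le1$ and $\gamma\not\equiv0$. For $\eps>0$ define
\[
\Lambda_\eps(t)=\inf_{v\in H^1_0(D_t)\setminus\{0\}}\frac{\int|\nabla v|^2-\eps\int v^2\gamma(v)}{\int v^2}.
\]
Testing with a large multiple of the first eigenfunction, whose range meets $\{\gamma>0\}$, we get
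\begin{equation}\label{bounds}
\lambda(t)-\eps\le\Lambda_\eps(t)<\lambda(t).
\end{equation}

We shall use the following fact twice. Let $h\in C_c(\R\setminus\{0\})$, let $w_m\to w$ in $L^2$ and a.e., and let $\ell_m>0$. Then, by dominated convergence,
\begin{equation}\label{vanish}
\int w_m^2\,h(\ell_mw_m)\to0\qquad\text{if }\ell_m\to0\text{ or }\ell_m\to\infty .
\end{equation}

\begin{lem}\label{move}
The infimum $\Lambda_\eps(t)$ is attained. The set $\mathcal M_\eps\subset I$ of the minimum points of $\Lambda_\eps$ is compact and non-empty, and it shrinks to $\{0\}$ as $\eps\to0$. However, $0\notin\mathcal M_\eps$ for every $\eps>0$.
\end{lem}

\begin{proof}
Write a minimizing sequence as $\ell_mw_m$, with $\ell_m>0$ and $\|w_m\|_{L^2}=1$. Along a subsequence, $w_m\to w$ weakly in $H^1_0$, in $L^2$ and a.e., and $\ell_m\to\ell\in[0,\infty]$. If $\ell$ were $0$ or $\infty$, then \eqref{vanish} would give $\Lambda_\eps(t)\ge\lambda(t)$, against \eqref{bounds}. So $\ell w$ is a minimizer, and so is $\ell|w|$.

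Rescale $D_t$ to the cube $C=(-\frac\pi2,\frac\pi2)^d$. Then $\Lambda_\eps(t)$ is the infimum over $H^1_0(C)\setminus\{0\}$ of
\[
R_\alpha(v)=\sum_i\alpha_iX_i(v)-\eps\frac{\int_Cv^2\gamma(v)}{\int_Cv^2},\qquad X_i(v)=\frac{\int_C(\partial_iv)^2}{\int_Cv^2},
\]
with $\alpha_i=a_i(t)^{-2}$. The function $\alpha\mapsto\inf R_\alpha$ is finite and concave on $(0,\infty)^d$, so $\Lambda_\eps$ is continuous. By \eqref{bounds}, $\mathcal M_\eps$ is compact, non-empty and contained in $\{\lambda<\lambda_0+\eps\}$. The latter set shrinks to $\{0\}$.

Suppose that $0\in\mathcal M_\eps$. Let $\alpha=(1,\frac14,1,\dots,1)$ correspond to $t=0$, let $\Lambda=\Lambda_\eps(0)$, and let $v\ge0$ minimize $R_\alpha$. Then
\begin{equation}\label{EL}
-\sum_i\alpha_i\partial_i^2v=\Lambda v+\eps q(v)\quad\text{in }C,\qquad q(s)=\tfrac12\big(s^2\gamma(s)\big)' .
\end{equation}
The function $q$ is odd and smooth with compact support. By odd reflection across the faces, $v$ is smooth on $\overline C$. By the strong maximum principle, $v>0$ in $C$.

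Keep $v$ fixed and let the coefficients $a_i(t)^{-2}$ vary with $t$. The quotient of $v$ is at least $\Lambda_\eps(t)\ge\Lambda$, with equality at $t=0$. So its derivative at $t=0$ vanishes, and \eqref{deriv} gives
\[
X_1(v)=X_2(v).
\]
Let $\alpha'$ be obtained from $\alpha$ by exchanging the first two entries. Then $R_{\alpha'}(v)=R_\alpha(v)=\Lambda$. By the symmetry of the cube, $\inf R_{\alpha'}=\Lambda$. Hence $v$ also minimizes $R_{\alpha'}$, and it solves \eqref{EL} with $\alpha'$ in place of $\alpha$. Subtracting the two equations and using $\alpha_1\ne\alpha_2$, we find $\partial_1^2v=\partial_2^2v$.

Now restrict $v$ to a slice $\{x_2=\text{const}\}$ so close to a face of $C$ that $q(v)=0$ on it. On this slice
\[
-(\alpha_1+\alpha_2)\partial_1^2v-\sum_{i\ge3}\partial_i^2v=\Lambda v .
\]
So $v$ is a positive Dirichlet eigenfunction on a cube of dimension $d-1$ and side $\pi$. It follows that $\Lambda=\alpha_1+\alpha_2+d-2=\lambda_0$, which contradicts \eqref{bounds}.
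\end{proof}

\subsection{Construction of the nonlinearity}
Fix $\eps_0\in(0,1)$, to be chosen small, and put $\mu=\lambda_0-\eps_0$.

\begin{prop}\label{nonlin}
There are points $t_1,\dots,t_N\in I$, a finite set $B\subset I\setminus\{t_1,\dots,t_N\}$ with an element between any two of them, a number $\beta>0$, and an even function $h\in C_c^\infty(\R\setminus\{0\})$, $h\geq0$, such that
\[
F(s)=\tfrac12s^2\big(\mu+h(s)\big)\qquad\text{and}\qquad E(v)=\int_{\R^d}\tfrac12|\nabla v|^2-F(v)
\]
have the following properties.
\begin{enumerate}[i)]
\item $|F''-\mu|\le C_1\eps_0$, where $C_1$ does not depend on $\eps_0$.
\item For each $j$ there is $v_j\in C_c^\infty(D_{t_j})$ with $E(v_j)<0$.
\item $2E(v)\ge\beta\int v^2$ for all $b\in B$ and $v\in H^1_0(D_b)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{move} we can choose, inductively, $\eps_1,\dots,\eps_N\in(0,\eps_0)$ and $\frac14=r_0>r_1>\dots>r_N>0$ such that
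\[
\mathcal M_{\eps_j}\subset\{r_j<|t|<r_{j-1}\}.
\]
Let $B=\{\pm r_1,\dots,\pm r_N\}$ and pick $t_j\in\mathcal M_{\eps_j}$. Then $B$ separates the points $t_j$ and meets none of the sets $\mathcal M_{\eps_j}$. In view of \eqref{bounds}, there are numbers $\mu_j$ with
\[
\mu<\Lambda_{\eps_j}(t_j)<\mu_j<\min\Big\{\lambda_0,\ \min_{b\in B}\Lambda_{\eps_j}(b)\Big\}.
\]
Choose $\beta>0$ such that $\Lambda_{\eps_j}(b)-\mu_j\ge2\beta$ for all $j$ and all $b\in B$.

Let $\xi$ be a fixed smooth even function, non-increasing in $|s|$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For $R>2$ put
\[
\chi_R(s)=\xi(s/R)-\xi(2Rs),\qquad h_j=\eps_j\gamma+(\mu_j-\mu)\chi_R .
\]
We have $0\le\chi_R\le1$, and $\chi_R(s)\to1$ as $R\to\infty$ for every $s\ne0$. Also $h_j\in C_c^\infty(\R\setminus\{0\})$, $h_j\ge0$, and
\begin{equation}\label{scaleinv}
|h_j|+|sh_j'|+|s^2h_j''|\le C\eps_0,
\end{equation}
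with $C$ depending only on $\gamma$ and $\xi$. Since $\chi_R\le1$,
\begin{equation}\label{coer}
\int|\nabla v|^2-v^2\big(\mu+h_j(v)\big)\ge2\beta\int v^2\qquad\text{for }b\in B,\ v\in H^1_0(D_b).
\end{equation}
Let $\tilde v_j$ attain $\Lambda_{\eps_j}(t_j)$. For $v=\tilde v_j$, the left-hand side of \eqref{coer} tends to $(\Lambda_{\eps_j}(t_j)-\mu_j)\int\tilde v_j^2<0$ as $R\to\infty$. Fix $R$ so that it is negative for every $j$.

For $A$ large define
\[
h(s)=\sum_{j=1}^Nh_j(s/A^j).
\]
The summands have disjoint supports, and \eqref{scaleinv} is invariant under dilations of $s$. As $F''=\mu+h+2sh'+\frac12s^2h''$, we obtain i). Since $h(s)\ge h_j(s/A^j)$, we have $E(A^j\tilde v_j)<0$, and ii) follows by density.

Suppose that iii) fails along a sequence $A_m\to\infty$. After passing to a subsequence, there are a fixed $b\in B$ and functions $\ell_mw_m\in H^1_0(D_b)$, with $\ell_m>0$ and $\|w_m\|_{L^2}=1$, such that
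\begin{equation}\label{fail}
\int|\nabla w_m|^2-\mu-\sum_j\int w_m^2\,h_j\big(\ell_mA_m^{-j}w_m\big)<\beta .
\end{equation}
Then $w_m$ is bounded in $H^1_0$. So we may assume that it converges in $L^2$ and a.e., and that each sequence $\ell_mA_m^{-j}$ has a limit in $[0,\infty]$. At most one of these $N$ limits is finite and positive. By \eqref{vanish}, all terms of the sum in \eqref{fail}, except possibly one, tend to zero. By \eqref{coer}, the left-hand side of \eqref{fail} is then at least $2\beta-o(1)$, a contradiction. So iii) holds for $A$ large.
\end{proof}

From now on $\eps_0$ is fixed so small that $0<\sup F''\le(1+\eta)\inf F''$. We put $f_0=F'$. This function is odd and increasing, and $|f_0(s)|\le C_0|s|$. Since $h$ has compact support in $\R\setminus\{0\}$, there are $s_0>0$ and $C_2$ such that
\begin{equation}\label{growth}
F(s)=\tfrac12\mu s^2\ \text{ for }|s|\le s_0,\qquad F(s)\le\tfrac12\mu s^2+C_2\ \text{ for all }s.
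\end{equation}
Recall that $\mu<\lambda_0\le\lambda(t)$ for all $t\in I$.

\subsection{Minimizers on long domains}
The function
\[
\Psi(x,t)=-\sum_{i=1}^d\Big[\log\big(\tfrac\pi2a_i(t)-x_i\big)+\log\big(\tfrac\pi2a_i(t)+x_i\big)\Big]
\]
is smooth on $T$, has positive definite Hessian, and tends to $+\infty$ at $\partial T$. Let $\mathcal O$ be a sublevel set $\{\Psi<\text{const}\}$ so large that it contains all the sets $\operatorname{supp}v_j\times\{t_j\}$. Then $\mathcal O$ is smooth and convex with positive principal curvatures, and $\overline{\mathcal O}\subset T$.

By compactness, there are pairwise disjoint open intervals $I_j\ni t_j$ and $I'_b\ni b$, for $b\in B$, such that
\[
\operatorname{supp}v_j\times\overline{I_j}\subset\mathcal O,\qquad\overline{\mathcal O}\cap(\R^d\times I_b')\subset D_b\times I_b' .
\]
For $L>1$ let
\[
\Om_L=\{(x,Lt):(x,t)\in\mathcal O\},\qquad J(u)=\int_{\Om_L}\tfrac12|\nabla u|^2-F(u).
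\]
The domain $\Om_L$ is again smooth and convex with positive principal curvatures. The Poincar\'e inequality on the cross-sections gives $\lambda_1(\Om_L)\ge\lambda_0>\mu$. By \eqref{growth}, $J$ is coercive on $H^1_0(\Om_L)$. Since $F$ is even, $J$ has non-negative minimizers. They solve $-\Delta u=f_0(u)$ and are smooth on $\overline{\Om_L}$.

\begin{prop}\label{bumps}
If $L$ is large, every non-negative minimizer $u$ of $J$ has the following property.
\begin{enumerate}
\item[\rm(P)] For each $j$, $u>s_0$ at some point of $\R^d\times LI_j$. For each $b\in B$, there is $t\in LI'_b$ with $\max u(\cdot,t)<s_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $L$ let $u_L$ be any non-negative minimizer. Then $U_L(x,t)=u_L(x,Lt)$ minimizes over $H^1_0(\mathcal O)$ the functional
\[
J_L(U)=J_\infty(U)+\frac1{2L^2}\int_{\mathcal O}(\partial_tU)^2,\qquad J_\infty(U)=\int_IE(U(\cdot,t))\,dt .
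\]
By \eqref{growth}, $e:=\inf J_\infty$ is finite. For every $U\in H^1_0(\mathcal O)$ we have $e\le J_\infty(U_L)\le J_L(U)$, and $J_L(U)\to J_\infty(U)$ as $L\to\infty$. Hence $J_\infty(U_L)\to e$.

Let $I'\subset I$ be an open interval, and let $v\in C_c^\infty(\R^d)$ satisfy $\operatorname{supp}v\times\overline{I'}\subset\mathcal O$. We allow $v=0$. For $\zeta\in C_c^\infty(I')$ with $0\le\zeta\le1$, the function $(1-\zeta(t))U_L+\zeta(t)v$ belongs to $H^1_0(\mathcal O)$. The functional $J_\infty$ contains no derivative in $t$. Letting $\zeta\to\mathbf 1_{I'}$ pointwise, we therefore get by dominated convergence
\[
e\le J_\infty(U_L)-\int_{I'}E(U_L(\cdot,t))\,dt+|I'|\,E(v).
\]
Consequently
\begin{equation}\label{local}
\limsup_{L\to\infty}\int_{I'}E(U_L(\cdot,t))\,dt\le|I'|\,E(v).
\end{equation}

Take $I'=I_j$ and $v=v_j$. For $L$ large, \eqref{local} gives some $t\in I_j$ with $E(U_L(\cdot,t))<0$. If $U_L(\cdot,t)\le s_0$, then \eqref{growth} and $\mu<\lambda(t)$ would give $E(U_L(\cdot,t))\ge0$. This proves the first half of (P).

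Take $I'=I'_b$ and $v=0$. For $t\in I'_b$ we have $U_L(\cdot,t)\in H^1_0(D_b)$. So \eqref{local} and Proposition \ref{nonlin} iii) give $\int_{\R^d\times I_b'}U_L^2\to0$, that is,
\[
\int_{\R^d\times LI_b'}u_L^2=o(L).
\]
The interval $LI_b'$ contains $\lfloor L|I'_b|/2\rfloor$ disjoint open intervals of length $2$. For one of them, say $(\tau_L-1,\tau_L+1)$, the integral of $u_L^2$ over the corresponding slab is $o(1)$.

The extension of $u_L$ by zero satisfies $-\Delta u_L\le C_0u_L$ weakly in $\R^n$, because $\partial_\nu u_L\le0$ on $\partial\Om_L$. Applying \eqref{moser} on unit balls centered on $\{t=\tau_L\}$ gives $\max u_L(\cdot,\tau_L)\to0$. This proves the second half of (P).
\end{proof}

Fix such an $L$ and put $\Om=\Om_L$. Property (P) is open in $C(\overline\Om)$. It implies that $\{u>s_0\}$ has at least $N$ components, because any two of the slabs $\R^d\times LI_j$ are separated by a hyperplane on which $u<s_0$.

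\subsection{Conclusion of the proof}\label{final}
It remains to pass to the model space $M$, and to obtain $f(0)>0$, uniqueness and strict stability. For small $\rho>0$ consider on $\overline\Om$, with $z=(x,t)$, the metric
\[
g_\rho=\frac{|dz|^2}{1+k\rho^2|z|^2}-\frac{k\rho^2(z\cdot dz)^2}{(1+k\rho^2|z|^2)^2}.
\]
This is the projective model of curvature $k\rho^2$, in which geodesics are straight lines. So $\Om$ is convex for $g_\rho$. As $\rho\to0$, $g_\rho$ converges smoothly to the Euclidean metric. Hence, for small $\rho$, the principal curvatures of $\partial\Om$ are bounded below by a positive constant, and $\lambda_1(\Om,g_\rho)\ge\frac12(\lambda_0+\mu)$.

For $\delta\in(0,1)$ define on $H^1_0(\Om)$
\[
J_{\rho,\delta}(u)=\int_\Om\Big(\tfrac12|\nabla u|_{g_\rho}^2-F(u)-\delta u\Big)dv_{g_\rho}.
\]
These functionals are uniformly coercive, so they have minimizers. Since $F$ is even and $\delta>0$, every minimizer is non-negative. It solves $-\Delta_{g_\rho}u=f_0(u)+\delta$, so it is smooth, and positive in $\Om$. It is semi-stable because it is a minimizer.

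\begin{lem}\label{persist}
There is $\delta_0>0$ such that for $\rho,\delta\in(0,\delta_0)$ every minimizer of $J_{\rho,\delta}$ satisfies {\rm(P)}.
\end{lem}

\begin{proof}
Let $\rho_m,\delta_m\to0$ and let $u_m$ be minimizers. They are bounded in $H^1_0(\Om)$. Since $f_0$ grows linearly, iterating the $L^q$ estimates bounds them in $C^{1,1/2}(\overline\Om)$. A subsequence converges in $C^1(\overline\Om)$ to some $u\ge0$. Passing to the limit in $J_{\rho_m,\delta_m}(u_m)\le J_{\rho_m,\delta_m}(v)$ shows that $u$ minimizes $J$. By Proposition \ref{bumps}, $u$ satisfies (P). So does $u_m$ for large $m$ along the subsequence, and the lemma follows by contradiction.
\end{proof}

The next lemma is a standard argument based on the differentiability of the minimal value.

\begin{lem}\label{generic}
Fix $\rho\in(0,\delta_0)$. For a.e.\ $\delta\in(0,\delta_0)$ the minimizer of $J_{\rho,\delta}$ is unique and strictly stable.
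\end{lem}

\begin{proof}
All integrals are taken with respect to $g_\rho$. The function $e(\delta)=\min J_{\rho,\delta}$ is concave, so it has a second order Taylor expansion at a.e.\ point. Let $\delta$ be such a point and let $u$ be a minimizer. From $e(\delta+\tau)\le e(\delta)-\tau\int u$, valid for small $\tau$ of either sign, we get $\int u=-e'(\delta)$.

Let $\tilde u$ be another minimizer. The energies of $\max(u,\tilde u)$ and $\min(u,\tilde u)$ add up to $2e(\delta)$, so $\max(u,\tilde u)$ is a minimizer too. Then $\int\max(u,\tilde u)=\int u=\int\tilde u$, which forces $u=\tilde u$.

Suppose that $u$ is not strictly stable. Then the first eigenvalue of $-\Delta_{g_\rho}-f_0'(u)$ is zero, with a smooth eigenfunction $\varphi>0$. Hence $J_{\rho,\delta}(u+\sigma\varphi)=e(\delta)+O(|\sigma|^3)$. For fixed $R>0$ and $\tau\to0$,
\[
e(\delta+\tau)\le J_{\rho,\delta+\tau}(u+R\tau\varphi)=e(\delta)+e'(\delta)\tau-R\tau^2\int\varphi+O(|\tau|^3).
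\]
Thus $e''(\delta)\le-2R\int\varphi$ for every $R>0$, which is absurd.
\end{proof}

The manifold $(\Om,\rho^2g_\rho)$ is isometric to a smooth convex domain of $M$. Its diameter is $O(\rho)$, and its principal curvatures are at least a fixed positive multiple of $1/\rho$. Fix $\rho<\delta_0$ so small that i) of Theorem \ref{main3} holds. Then choose $\delta$ as in Lemma \ref{generic} and put
\[
f=\rho^{-2}(f_0+\delta).
\]
This function satisfies ii). On non-negative functions, its energy for the metric $\rho^2g_\rho$ equals $\rho^{n-2}J_{\rho,\delta}$. By Lemmas \ref{persist} and \ref{generic}, the minimizer $u$ is unique, strictly stable and satisfies (P). So $\{u>s_0\}$ has at least $N$ components, and each of them contains a local maximum of $u$. The proof of Theorem \ref{main3} is complete.

\medskip

Our construction uses the fact that a cross-section can carry several stable states, and it gives no information on convex nonlinearities. For these, \cite{wwwy} provides counterexamples when $n\ge8$, and we have not been able to settle the remaining dimensions.

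\begin{conj}\label{open}
Let $3\le n\le7$, let $\Om\subset\R^n$ be bounded and convex, and let $f$ be positive, increasing and convex. Does every semi-stable solution of \eqref{DL} have a unique critical point?
\end{conj}

\end{document}
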